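# Two affine copies of a self-similar or self-affine set: positive measure and interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb R^d$ be a self-affine set, $\mu$ a self-affine measure on it and $g$ an arbitrary affine map. We show that $\mu(K\cap g(K))>0$ if and only if $K\cap g(K)$ contains a nonempty set that is open in both copies, in each of the following cases:

- $K$ is self-similar and satisfies the open set condition, or only the weak separation condition;
- $K$ is planar and satisfies the strong separation condition;
- $K$ satisfies the strong separation condition and the linear parts of its maps are strongly irreducible.

In the last two cases we also prove non-stability: there is $c<1$ such that $\mu(K\cap g(K))<c$ unless $K\subset g(K)$. Without separation the equivalence fails, even for translates of a planar self-similar set.

## 1. Introduction

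Intersections of Cantor sets are usually measured by their dimension. Elekes, Keleti and Máthé [EKM] studied their measure instead. For a self-similar set $K$ with the strong separation condition (SSC), a self-similar measure $\mu$ and similitudes $g$, they proved three results.

- The number $\mu(K\cap g(K))$ stays away from $1$ unless $K\subset g(K)$ [EKM, Theorem 4.1].
- It equals the measure of the interior of $K\cap g(K)$ in $K$ [EKM, Theorem 4.5].
- It is positive for only countably many $g$ [EKM, Corollary 4.7].

In their Section 9 they asked whether these results hold for self-affine sets with the SSC. They also formulated a "very naive conjecture": two affine copies of any self-affine set meet in positive measure exactly when the intersection contains a set open in both.

Later work treats special maps or special sets. Deng and Wang [DW] proved non-stability for maps near the identity, for totally disconnected sets with the weak separation condition. Algom [A] studied affine self-embeddings of planar self-similar sets with the SSC. Algom and Hochman [AH] studied self-embeddings of Bedford–McMullen carpets. Hu, Ruan and Xiao [HRX] recently determined strong restrictions on similitudes giving a positive-measure intersection for such carpets, and settled [EKM, Conjecture 9.1] for them. Xiao [X] showed that a similar copy of $K$ inside $K$ need not be open in $K$, even under the SSC.

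The purpose of this paper is to treat all affine maps, for large classes of sets.

### 1.1. Self-similar sets

In Section 3 we prove (Theorem 3.1) that under the weak separation condition, $K$ and $g(K)$ coincide near $\mu$-almost every point of their intersection. This extends [EKM, Theorem 4.5] from strong to weak separation and from similitudes to affine maps, in every dimension. The set may be connected or have interior. We then show (Proposition 3.7) that the naive conjecture is false if no separation is assumed.

### 1.2. Self-affine sets

In Section 4 we state (Theorem 4.1) the analogues of all three results above, together with the naive conjecture, for self-affine sets with the SSC that are planar or strongly irreducible. The difficulty is that magnified copies of $g$ may converge to a singular map. Section 4 gives the proof when this does not happen. In Section 5 we show (Corollary 5.2) that it cannot happen for strongly irreducible systems. In Section 6 we show (Theorem 6.1) that in the plane it forces $K$ to be locally a product, and we treat products directly.

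This answers the question of [EKM] completely in the plane. For $d\ge3$ we do not settle it for systems that are not strongly irreducible; see Section 7.

Several ideas are borrowed. Magnifying a small perturbation until it becomes visible comes from [EKM, Theorem 3.2]. Passing from a large intersection to an embedding appears in [FHR]. Lemma 3.2 is a standard maximality argument (cf. [FL]). Lemma 4.3 adapts the chain construction of [FHOR] to maps that are not conformal. Products of a projection and a section, and weak separation of that projection, appear for special sets in [A], with related tangent arguments in [AH, HRX].

## 2. Notation, basic facts and some lemmas

Let $\phi_i(x)=A_ix+b_i$ $(i=1,\dots,r)$ be invertible affine maps of $\mathbb R^d$ with $\rho=\max\|A_i\|<1$. Let $K=\bigcup\phi_i(K)$ be their attractor, assumed not to be a point. Let $\mu=\sum p_i\,\phi_i\mu$ be a self-affine probability measure with all $p_i>0$.

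We write composition as a product. For a word $I$, the maps $\phi_I$ and $A_I$ are the corresponding products, and $\phi_I(K)$ is a *piece*. An *address* of $x$ is an infinite word such that $x\in\phi_I(K)$ for all its prefixes $I$. A *copy* of a set is an injective affine image of it.

An affine subspace not containing $K$ is $\mu$-null [EKM, Lemma 2.6]. So $\mu(K\cap g(K))=0$ unless $g$ maps the affine span of $K$ onto itself. **We therefore assume that $K$ spans $\mathbb R^d$ and that $g$ is invertible.**

For an affine map $h$, possibly singular, put $\|h\|=\max_K|h|$ and
$$q(h)=\mu(h^{-1}(K)).$$
Thus $\mu(K\cap g(K))=q(g^{-1})$. We call $h$ a *self-map* if $h(K)\subset K$. The diameter of $h(K)$ is comparable to the norm of the linear part of $h$, so for some $c_0>0$
$$\operatorname{diam}h\phi_i(K)\ge c_0\operatorname{diam}h(K)\quad\text{for all }h,i.\tag{2.1}$$

Sets $E_n$ *fill* a compact set $Z$ if $\max_{x\in Z}\operatorname{dist}(x,E_n)\to0$. The symbols $\lesssim$ and $\asymp$ hide constants independent of the running variables. We pass to subsequences without changing notation.

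**Lemma 2.1.**

(a) *Given affine maps $h_1,\dots,h_m$, any word can be extended letter by letter, indefinitely, so that $\sum_jq(h_j\phi_I)$ never decreases.*

(b) *If $q(h_n)\to1$, then $q(h_n\phi_u)\to1$ for every word $u$, and the sets $K\cap h_n^{-1}(K)$ fill $K$. Moreover $(h_n)$ is bounded and its limit points are self-maps.*

(c) *If $E$ is Borel, then $\mu$-almost every point of $E$ has an address along whose prefixes $\mu(\phi_I^{-1}(E))\to1$.*

(d) *If $\Delta_n\ne0$ are affine maps, then along a subsequence any given word has an extension $u$ such that no $\Delta_n$ has a zero on $\phi_u(K)$.*

*Proof.* The identity $q(h)=\sum p_iq(h\phi_i)$ gives (a) and the first assertion of (b). Hence $h_n^{-1}(K)$ eventually meets each piece. As $K$ spans $\mathbb R^d$, the rest of (b) follows. Part (c) is the martingale convergence theorem on the symbol space. For (d), take a limit of $\Delta_n/\|\Delta_n\|$; it does not vanish identically on any piece. ∎

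**Lemma 2.2.** *Let $Z$ be compact and not a point. Suppose that for $x\in Z$ and $R<1$ the set $Z\cap B(x,R)$ contains a similar copy $\psi(Z)$ of ratio $\gtrsim R$, and is covered by boundedly many similar copies of $Z$ of ratio $\lesssim R$. Then $Z$ is Ahlfors regular of some dimension $s>0$. If $E\subset Z$ is closed and $\mathcal H^s(E)>0$, then among these maps $\psi$ there are $\psi_n$, with ratios tending to $0$, such that the sets $\psi_n^{-1}(E)$ fill $Z$.*

*Proof.* Let $N(\varepsilon)$ be the largest size of an $\varepsilon$-separated subset of $Z$. The largest $\varepsilon R$-separated subset of $Z\cap B(x,R)$ has size $\asymp N(\varepsilon)$. Hence $N(\varepsilon R)\asymp N(\varepsilon)N(R)$, and so $N(\varepsilon)\asymp\varepsilon^{-s}$ for some $s$. Since $Z$ is infinite, $s>0$. A weak limit of the normalized counting measures on maximal separated sets is Ahlfors regular. For the last assertion, use balls shrinking to a density point of $E$. ∎

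## 3. Self-similar sets with the weak separation condition

In this section each $\phi_I$ is a similitude, of ratio $\rho_I$. For $R<1$ let $\Lambda_R$ be the set of minimal words with $\rho_I\le R$. The *weak separation condition* requires that the number of distinct maps $\phi_I$, $I\in\Lambda_R$, for which $\phi_I(K)$ meets an open ball of radius $R$, be bounded independently of the ball. The open set condition implies it; see [Z]. By Lemma 2.2, $K$ is then Ahlfors regular, of dimension $s$ say.

**Theorem 3.1.** *Let $K$ be self-similar with the weak separation condition, $\mu$ a self-similar measure on it and $g$ an affine map. Then $\mu$-almost every point of $K\cap g(K)$ has a neighbourhood in which $K$ and $g(K)$ coincide. In particular,*
$$\mu(K\cap g(K))=\mu\big(\operatorname{int}_K(K\cap g(K))\big).$$

Unlike under the SSC, $K$ may be locally invariant under a subspace of translations. We first isolate this subspace, and show that there is no other way to perturb a local coincidence of two copies.

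**Lemma 3.2.** *There is an open set $O$ meeting $K$ such that for every word $I$*
$$\phi_I(O)\subset O,\qquad O\cap\phi_I^{-1}(K)=O\cap K.\tag{3.1}$$
*Moreover $O\cap K$ is dense in $K$, and $\mathcal H^s(K\setminus O)=0$.*

*Proof.* Take a ball $O_0$ for which the number in the definition above is maximal. If $\phi_J$ is counted for $O_0$, then $\phi_I\phi_J$ is counted for the ball $\phi_I(O_0)$. By maximality no other maps are counted there, so $K\cap\phi_I(O_0)\subset\phi_I(K)$. Therefore $O=\bigcup_J\phi_J(O_0)$ satisfies (3.1), and it meets every piece. No set $\phi_I^{-1}(K\setminus O)$ meets $O$, so Lemma 2.2 gives $\mathcal H^s(K\setminus O)=0$. ∎

Let $V$ be the set of vectors $v$ such that every segment in $O$ parallel to $v$ is contained in $K$ or disjoint from it (we include $v=0$). This is a linear subspace. By (3.1), $V$ and hence $V^\perp$ are invariant under every $A_i$.

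**Lemma 3.3.** *No sufficiently short nonzero $v\in V^\perp$ satisfies $(K+v)\cap O\subset K$.*

*Proof.* Call a unit vector $e$ *forward* if every segment $[x,x+ae]\subset O$ with $x\in K$, $a>0$, lies in $K$. The forward directions form a closed set, which by (3.1) is invariant under every $A_I^{-1}$.

Suppose $v_n\to0$ are counterexamples, with directions tending to $e\in V^\perp$. Iterating the translations by $v_n$ shows that $e$ is forward. Choose $u$ and $a>0$ with $\phi_u(K)+[0,a]e\subset O$. Then $E=\phi_u(K)+ae$ has positive $\mathcal H^s$-measure, and $E-[0,a]e\subset K$.

By Lemma 2.2 there are words $J_n$ such that the sets $\phi_{J_n}^{-1}(E)$ fill $K$. Let $e'\in V^\perp$ be a limit of the directions $e_n$ of $A_{J_n}^{-1}e$; it is forward. The segment of length $a/\rho_{J_n}$ starting from any point of $\phi_{J_n}^{-1}(E)$ in direction $-e_n$ lies in $\phi_{J_n}^{-1}(K)$. By (3.1), its part in $O$ lies in $K$. In the limit, $-e'$ is forward too. So $e'\in V$, a contradiction. ∎

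For invertible $h$, let $G(h)$ be the open set of points near which $K$ and $h^{-1}(K)$ coincide. By (3.1), if $h=\phi_J^{-1}f\phi_I$ and both $x$ and $h(x)$ lie in $O$, then
$$x\in G(h)\iff\phi_I(x)\in G(f).\tag{3.2}$$

**Lemma 3.4.** *Let $h_n\to h$, all invertible. Suppose $\phi_u(K)\subset O\cap G(h)$ and $q(h_n\phi_u)\to1$. Then $\phi_u(K)\subset G(h_n)$ for large $n$.*

*Proof.* Let $\Delta_n$ be the orthogonal projection of $h^{-1}h_n-\mathrm{id}$ to $V^\perp$, and put $\gamma_n=\mathrm{id}+\Delta_n$. For large $n$ and $x$ in a fixed neighbourhood of $\phi_u(K)$,
$$h_n(x)\in K\iff h^{-1}h_n(x)\in K\iff\gamma_n(x)\in K.$$
So it suffices to show that $\Delta_n=0$ eventually. Suppose not.

By Lemma 2.1(a),(b),(d), there are points $x_n\in\phi_u(K)$ with $\Delta_n(x_n)\neq0$, and addresses of them, such that $q(\gamma_n\phi_I)\to1$ uniformly over the prefixes $I$ beyond a fixed length. Fix a small $\eta>0$. Let $I_n$ be the first prefix with $|\Delta_n(x_n)|\ge\eta\rho_{I_n}$.

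The linear part of $A_{I_n}^{-1}\Delta_n\phi_{I_n}$ tends to $0$. Hence $\phi_{I_n}^{-1}\gamma_n\phi_{I_n}$ converges to the translation by some $v\in V^\perp$ with $|v|\asymp\eta$. Every $y\in K$ is a limit of points $y_n$ with $\gamma_n\phi_{I_n}(y_n)\in K$. If $y+v\in O$, then (3.1) gives $y+v\in K$. This contradicts Lemma 3.3. ∎

**Lemma 3.5.** *Let $f$ be invertible and $\rho_{I_n}\to0$, and suppose that the sets $(f\phi_{I_n})^{-1}(K)$ fill $K$. Then along a subsequence there are words $u,J_n$ such that $\phi_{J_n}^{-1}f\phi_{I_nu}$ converges to an invertible $h$ with $h(K)\subset K\cap O$.*

*Proof.* The image under $f\phi_{I_n}$ of the $1$-neighbourhood of $K$ lies in a ball of radius $\asymp\rho_{I_n}$. The part of $K$ in this ball is covered by boundedly many pieces $\phi_{J_{n,l}}(K)$ of comparable size. We may assume that $\phi_{J_{n,l}}^{-1}f\phi_{I_n}\to h_l$ for each $l$, with $h_l$ invertible. The filling assumption gives $K\subset\bigcup_lh_l^{-1}(K)$.

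Since $\mathcal H^s(K\setminus O)=0$, some $h_l$ sends a point of $K$ into $O$. So $h_l\phi_u(K)\subset O$ for some $u$. The filling assumption and (3.1) now give $h_l\phi_u(K)\subset K$. ∎

**Lemma 3.6.** *If $h$ is an invertible self-map, then $G(h)$ meets $K$.*

*Proof.* Since $\mathcal H^s(h(K))>0$, Lemma 2.2 allows us to apply Lemma 3.5 to $f=h^{-1}$. We obtain $k_n=\phi_{J_n}^{-1}h^{-1}\phi_{I_nu}\to k$ with $k(K)\subset K\cap O$.

As $h$ is a self-map, (3.1) gives $k_n^{-1}(K)\cap O\subset K$. The same then holds for $k$. Thus $K$ and $k(K)$ coincide in $k(O)$, that is, $k(O)\subset G(k^{-1})$.

The open set $O\cap k(O)$ contains $k(K\cap O)$, so it contains a piece $\phi_w(K)$. For large $n$ the set $k_n^{-1}\phi_w(K)$ lies in $O$, hence in $K$. By Lemma 3.4, $\phi_w(K)\subset G(k_n^{-1})$. By (3.2), $\phi_{J_nw}(K)\subset G(h)$. ∎

*Proof of Theorem 3.1.* Put $f=g^{-1}$ and $E=(K\cap g(K))\setminus G(f)$, and suppose $\mu(E)>0$. By Lemma 2.1(c) there are words $I_n$, of lengths tending to infinity, with $\mu(\phi_{I_n}^{-1}(E))\to1$. In particular $q(f\phi_{I_n})\to1$.

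Lemma 3.5 gives $h_n=\phi_{J_n}^{-1}f\phi_{I_nu}\to h$ with $h(K)\subset K\cap O$. By (3.1), $q(h_n)\to1$. By Lemma 3.6, $O\cap G(h)$ contains a piece $\phi_w(K)$. Lemma 3.4 and (3.2) show that $\phi_{I_nuw}(K)\subset G(f)$ for large $n$. So $\phi_{I_n}^{-1}(E)$ misses the fixed piece $\phi_{uw}(K)$, a contradiction. ∎

**Proposition 3.7.** *There is a planar self-similar set $K$ with the following property. For every self-similar measure $\mu$ on it, there is $v$ such that $K\cap(K+v)$ has positive $\mu$-measure and empty interior in $K$.*

*Proof.* By [CJPPS] there is a planar self-similar set $K$ with positive Lebesgue measure and empty interior. By Fubini's theorem, $\int\mu(K+v)\,dv>0$. For a word $I$, the closed set $T_I=\{v:\phi_I(K)\subset K+v\}$ satisfies $\phi_I(K)-T_I\subset K$. By Steinhaus' theorem, $T_I$ is Lebesgue null. Choose $v\notin\bigcup T_I$ with $\mu(K+v)>0$. ∎

## 4. Self-affine sets with the strong separation condition

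From now on the sets $\phi_i(K)$ are pairwise disjoint. The system is *strongly irreducible* if no proper nonzero subspace $U$ has a finite orbit $\{A_I^{-1}U\}$.

**Theorem 4.1.** *Suppose that $d\le2$ or that the system is strongly irreducible. Then for every self-affine measure $\mu$ on $K$:*

(i) *there is $c<1$ such that every affine $g$ satisfies $\mu(K\cap g(K))<c$ or $K\subset g(K)$;*

(ii) *$\mu(K\cap g(K))=\mu(\operatorname{int}_K(K\cap g(K)))$ for every affine $g$;*

(iii) *this number is positive for only countably many $g$;*

(iv) *it is positive if and only if $K\cap g(K)$ contains a nonempty set open in both $K$ and $g(K)$.*

We shall prove the following two statements.

**(A)** *If the maps $h_n$ are invertible and $q(h_n)\to1$, then $h_n$ is a self-map for large $n$. If also $h_n\to h$ with $h$ invertible, then $h_n=h$ for large $n$.*

**(B)** *There is a self-affine measure $\nu$ with $\nu(h(K))>0$ for every invertible self-map $h$.*

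These imply the theorem. Part (i) is immediate from (A). By (A) and Lemma 2.1(c), almost every point of $K\cap g(K)$ lies in a piece for which $g^{-1}\phi_I$ is a self-map. Pieces are open in $K$, so (ii) follows. By (A) the invertible self-maps are isolated, hence countable, which gives (iii).

Finally, (B) and (ii) for $\nu$ show that $g^{-1}\phi_I(K)$ contains a nonempty open subset $U$ of $K$. Then $g(U)$ is open in $g(K)$, and $g(U)\subset\phi_I(K)\subset g(K)$. So $g(U)$ is open in $K$ as well, which gives (iv).

Let $\delta$ be the least distance between two of the sets $\phi_i(K)$, and let $O$ now be the open $\delta$-neighbourhood of $K$. Since $\phi_i(O)\subset O$ and $\phi_i(O)$ misses $\phi_j(K)$ for $j\neq i$,
$$O\cap\phi_J^{-1}(K)=K\quad\text{for every }J.\tag{4.1}$$
In particular $q(\phi_Jh)=q(h)$ whenever $h(K)\subset O$.

Call $h$ *reduced* if $\operatorname{diam}h(K)\ge\delta$. Suppose $h$ is nonconstant, not reduced, and $q(h)>0$. Then $h(K)$ meets exactly one $\phi_j(K)$, and $q(\phi_j^{-1}h)=q(h)$. Repeating this, we reach a reduced map $\phi_J^{-1}h$, the *reduction* of $h$. We call $J$ the *reducing word*. For a self-map $h$, (2.1) shows that the reducing word of $h\phi_i$ extends that of $h$ by boundedly many letters.

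**Lemma 4.2.** *Let $h_n\to h$, where $h$ is nonconstant, $h_n\ne h$ and $q(h_n)\to1$. For every small $\eta>0$ there are self-maps $f,f'$ with $\|f-f'\|\asymp\eta$ which are subsequential limits*
$$f=\lim\phi_{J_n}^{-1}h\phi_{I_n},\qquad f'=\lim\phi_{J_n}^{-1}h_n\phi_{I_n},$$
*where $J_n$ is the reducing word of $h\phi_{I_n}$.*

*Proof.* By Lemma 2.1 there are a word $u$ and points $x_n\in\phi_u(K)$ with $h_n(x_n)\ne h(x_n)$, such that $q(h_n\phi_I)\to1$ uniformly over the prefixes $I$ of the address of $x_n$ that extend $u$. For such $I$, let $J$ be the reducing word of $h\phi_I$, and put
$$D_n(I)=\|\phi_J^{-1}h_n\phi_I-\phi_J^{-1}h\phi_I\|.$$
Then $D_n(u)\to0$. Adding a letter to $I$ multiplies $D_n(I)$ by at most a constant. Also $D_n(I)\ge\rho^{-|J|}|h_n(x_n)-h(x_n)|$, which tends to infinity with $|I|$.

Let $I_n$ be the first prefix with $D_n\ge\eta$. For small $\eta$ the map $\phi_{J_n}^{-1}h_n\phi_{I_n}$ sends $K$ into $O$. Now apply (4.1) and Lemma 2.1(b). ∎

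For a compact set $X$ with affine span $P$, let $\Sigma(X)$ be the semigroup of affine bijections $\sigma$ of $P$ with $\sigma(X)\subset X$. We call it *discrete* if the maps $\sigma^{-1}\sigma'$, for distinct $\sigma,\sigma'\in\Sigma(X)$, stay away from the identity.

**Lemma 4.3.** *Let $h_0$ be a self-map of rank $k\ge1$, let $X=h_0(K)$, and let $P$ be the span of $X$. Suppose that*

(a) *$\Sigma(X)$ contains contractions whose fixed points span $P$;*

(b) *the reductions of the maps $\sigma h_0$, $\sigma\in\Sigma(X)$, have no limit point of rank less than $k$.*

*Then $\Sigma(X)$ is discrete.*

*Proof.* Write $\Sigma=\Sigma(X)$. By (b), each $\sigma\in\Sigma$ has the form $\phi_J\tilde\sigma$, where $\tilde\sigma:P\to\mathbb R^d$ is uniformly bi-Lipschitz and $\tilde\sigma(X)\subset K$. Represent affine maps of $P$ by $(k+1)\times(k+1)$ matrices.

Suppose $\gamma_n=\sigma_n^{-1}\sigma_n'\to1$ with $\gamma_n\ne1$. By (a), we may assume that one contraction $\tau\in\Sigma$ has its fixed point moved by every $\gamma_n$.

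*Claim. There is $C_1$ such that for all $\omega\in\Sigma$ and $\eta>0$ there are $\psi,\psi'\in\Sigma$ with $\eta\le\|(\psi\omega)^{-1}\psi'\omega-1\|\le C_1\eta$.*

Consider the matrices $\xi_j=\omega^{-1}\tau^{-j}(\gamma_n-1)\tau^j\omega$. They are unbounded in $j$, since $\gamma_n$ moves the fixed point of $\tau$. Apply the Cayley–Hamilton theorem to conjugation by $\tau$. It shows that $(\xi_j)$ satisfies a linear recurrence of order $D=(k+1)^2$ whose coefficients depend only on $\tau$, and not on $\omega$ or $n$.

For large $n$ the first $D$ terms have norm below $\eta$. So the first term with norm at least $\eta$ has norm at most $C_1\eta$. For this $j$ take $\psi=\sigma_n\tau^j$ and $\psi'=\sigma_n'\tau^j$. The claim follows.

Fix a small $\eta$ and a large $N$. Starting from $\omega_0=1$, apply the claim to $\omega_{l-1}$ to get $\psi_l,\psi_l'$, and write
$$\omega_l=\psi_l\omega_{l-1},\qquad\psi_l'\omega_{l-1}=\omega_l(1+\zeta_l),\qquad\|\zeta_l\|\asymp\eta.$$
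Replacing $\psi_l$ by $\psi_l'$ in $\omega_N=\psi_N\cdots\psi_1$, for $l=l_1<\dots<l_j$, shows that
$$\omega_N(1+\zeta_{l_j})\cdots(1+\zeta_{l_1})\in\Sigma.\tag{4.2}$$

Fix $k+1$ points of $X$ spanning $P$. By the pigeonhole principle we can choose one of them, $y_0$, a signed coordinate, and a fixed proportion $l_1<l_2<\dots$ of the indices, such that this coordinate of every $\zeta_{l_j}(y_0)$ is $\gtrsim\eta$. The same bound holds throughout a ball about $y_0$ whose radius is independent of $\eta$ and $N$. If $N$ is large, the points $y_j=(1+\zeta_{l_j})y_{j-1}$ therefore leave this ball, by steps of length $\lesssim\eta$.

By (4.2), $\omega_N(y_j)\in K$. Write $\omega_N=\phi_J\tilde\omega$. Then $\tilde\omega(y_0)\in K$, and (4.1) gives inductively $\tilde\omega(y_j)\in K$ along this chain. Thus $K$ contains arbitrarily fine chains of diameter bounded below. This contradicts the SSC. ∎

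Let $\mathcal L$ be the set of limits of sequences of reduced invertible maps $h_n$ with $q(h_n)\to1$. It is a compact set of reduced self-maps, and it contains every reduced invertible self-map.

**Proposition 4.4.** *If every element of $\mathcal L$ is invertible, then $\mathcal L$ is finite and (A), (B) hold.*

*Proof.* Lemma 4.3 with $h_0=\mathrm{id}$ shows that $\Sigma(K)$ is discrete, so $\mathcal L$ is finite. Suppose $h_n\to h$ with $h$ invertible, $q(h_n)\to1$ and $h_n\ne h$. Lemma 4.2 gives self-maps arbitrarily close to, but distinct from, elements of $\mathcal L$. This is impossible, which proves the second part of (A). The first part follows by applying the second to the reductions.

For (B), let $\nu$ have weights $|\det A_i|^s$, with $s$ chosen so that they sum to $1$. There are $\asymp\varepsilon^{-s}$ minimal words $I$ with $|\det A_I|\le\varepsilon$. For each of them write $h\phi_I=\phi_J\tilde h$ with $\tilde h\in\mathcal L$. Then $|\det A_J|\asymp\varepsilon$, and the pair $(J,\tilde h)$ determines $I$.

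We obtain $\gtrsim\varepsilon^{-s}$ pieces $\phi_J(K)$ meeting $h(K)$. They have bounded overlap and $\nu$-measure $\asymp\varepsilon^s$, and their diameters tend to $0$ with $\varepsilon$. Hence $\nu(h(K))>0$. ∎

## 5. Self-maps of minimal rank

Let $k$ be the least rank of a nonconstant self-map. A product of self-maps, one of which has rank $k$, is constant or has rank $k$. For each $c>0$, the self-maps of rank $k$ with $\operatorname{diam}h(K)\ge c$ form a compact set. By the kernel of an affine map we mean that of its linear part.

**Proposition 5.1.** *Suppose $k<d$. Let $\mathcal W$ be a nonempty closed set of kernels of self-maps of rank $k$, with $A_i^{-1}\mathcal W\subset\mathcal W$ for all $i$. Then some member of $\mathcal W$ contains a nonzero subspace with finite orbit.*

*Proof.* We may take $\mathcal W$ minimal. For $W\in\mathcal W$, let $U(W)$ be the intersection of the members of $\mathcal W$ in a sufficiently small neighbourhood of $W$. Then $U(W')\supset U(W)$ for $W'$ near $W$, and $U(A_i^{-1}W)\subset A_i^{-1}U(W)$.

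So the set where $\dim U$ is least is closed and invariant, and hence equals $\mathcal W$. It follows that $U$ is locally constant and that its finitely many values are permuted by the $A_i$. It remains to exclude $U=0$. Assume that $U=0$.

*Step 1: discreteness.* By minimality, $\bigcap_wA_w^{-1}W=0$ for every $W\in\mathcal W$. Consequently:

(T) *If $h,h'$ are self-maps of rank $k$ and $\ker h\in\mathcal W$, then for some word $w$ the map $h\phi_wh'$ is nonconstant, and hence has rank $k$.*

Choose a self-map $h_0$ of rank $k$ with kernel in $\mathcal W$, and let $P$ be its image. Replacing $h_0$ by some $h_0\phi_w$, we may assume that $h_0|_P$ is invertible. Put $X=h_0(K)$ and $\Sigma=\Sigma(X)$.

By (T), every word $I$ has an extension with $h_0\phi_{Iw}|_P\in\Sigma$. For long $I$ this is a contraction with fixed point in $h_0\phi_I(K)$. So Lemma 4.3 applies, and $\Sigma$ is discrete.

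*Step 2: injectivity.* Let $f,f':P\to\mathbb R^d$ be affine maps sending $X$ into $K$. We claim that if $h_0f=h_0f'$ and this map is invertible, then $f=f'$.

By (T), every $W'\in\mathcal W$ is the kernel of a self-map $h'$ with $h'(K)\subset X$. For $W'$ near $\ker h_0$, both $h'f$ and $h'f'$ belong to $\Sigma$. The map $(h'f)^{-1}h'f'$ sends $x$ to the unique $y\in P$ with $f(y)-f'(x)\in W'$. It tends to the identity as $W'\to\ker h_0$, so it is the identity for all $W'$ near $\ker h_0$. Thus $f-f'$ takes values in $U(\ker h_0)=0$.

*Step 3: counting.* Let $n(\varepsilon)$ be the number of $\sigma\in\Sigma$ with $|\det\sigma|\ge\varepsilon$, and let $J(\sigma)$ be the reducing word of $\sigma h_0$. The maps $\phi_{J(\sigma)}^{-1}\sigma$ are bounded and uniformly bi-Lipschitz. So $|\det\sigma|\lesssim\rho^{k|J(\sigma)|}$, and by discreteness only boundedly many $\sigma$ share a reducing word. Hence $n(\varepsilon)$ grows at most polynomially in $1/\varepsilon$. We shall contradict this.

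Let $J$ be any prefix of $J(\sigma)$, and put $P_J=\phi_J^{-1}(P)$. Choose a point of $K$ that $h_0$ maps into $\phi_J(K)$. Let $I$ be the shortest prefix of its address with $h_0\phi_I(K)\subset\phi_J(K)$. By (4.1) and (2.1), the self-map $\phi_J^{-1}h_0\phi_I$ sends $K$ onto a set of diameter $\gtrsim1$. Its image is $P_J$. So $P_J$ is the image of a member of a fixed compact family of self-maps of rank $k$.

Let $\tilde h$ be the reduction of $h_0\phi_J$; its kernel is in $\mathcal W$. Some piece misses $P_J$, because $k<d$. By (T) and compactness, there is a word $w$ of uniformly bounded length such that

- $\phi_w(K)\cap P_J=\emptyset$;
- the $k$-dimensional Jacobian of $\tilde h\phi_w$ on $P_J$ is $\gtrsim1$.

Put $f=\phi_{Jw}\phi_J^{-1}\sigma$. Then $f(X)\subset K$ and $h_0f\in\Sigma$. The Jacobian of $\tilde h$ on $P_J$ is bounded above, so
$$|\det(h_0f)|\gtrsim|\det(h_0\sigma)|\asymp|\det\sigma|.$$

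By Step 2, $h_0f$ determines $f$. The address of any point of $f(X)$ begins with $Jw$. Here $\phi_J(K)$ meets $P$, while $\phi_{Jw}(K)$ does not. So $f$ determines $J$ and $w$, and then $\sigma$, up to boundedly many possibilities. Therefore, for a constant $c>0$,
$$n(c\varepsilon)\gtrsim\sum_{|\det\sigma|\ge\varepsilon}|J(\sigma)|.$$
The semigroup $\Sigma$ is infinite, and only finitely many of its elements have a reducing word of given length. So $n(c\varepsilon)/n(\varepsilon)\to\infty$, contradicting polynomial growth. ∎

**Corollary 5.2.** *If the system is strongly irreducible, then every nonconstant self-map is invertible, and Theorem 4.1 holds.*

*Proof.* If $k<d$, apply Proposition 5.1 to the set of kernels of all reduced self-maps of rank $k$; this contradicts strong irreducibility. So $k=d$, and Proposition 4.4 applies. ∎

This includes the case $d=1$.

## 6. Self-affine sets in the plane

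By Proposition 4.4, it remains to treat the case where $d=2$ and $\mathcal L$ contains a singular map. We assume this throughout the section.

**Theorem 6.1.** *In suitable linear coordinates, $K=(X\times Y)\cap O$, where $X$ and $Y$ are the coordinate projections of $K$.*

The singular map puts a projection $B$ of $K$ inside $K$. Invertible maps approximating it also carry along vertical patterns of $K$. This produces a product inside $K$ that is large enough to have density points, and magnifying it gives the theorem.

The kernels of the singular elements of $\mathcal L$ form a closed set. This set is invariant under each $A_i^{-1}$, because the reducing words of $h_n\phi_i$ have bounded length when $h_n$ is reduced. By Proposition 5.1, one of these kernels has a finite orbit.

### 6.1. A kernel with finite orbit

In this subsection $W$ is any line that has a finite orbit $\mathcal W$ and is the kernel of a self-map. We call its direction *vertical*. Let $\lambda$ be a unit linear functional with kernel $W$, and put
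$$B=\lambda(K),\qquad\alpha_I=\|\lambda A_I\|,\qquad\kappa_I=|\det A_I|/\alpha_I.$$
Then $\operatorname{diam}\lambda\phi_I(K)\asymp\alpha_I$. Since $\kappa_I$ is the norm of $A_I$ on the line $A_I^{-1}W$, vertical sections of $\phi_I(K)$ have diameter $\lesssim\kappa_I$.

Call $I$ *returning* if $A_IW=W$. In that case $\lambda\phi_I=\beta_I\lambda$ with $\beta_I\in\Sigma(B)$. Any word $I$ becomes returning after appending a word that depends only on $A_I^{-1}W$.

**Lemma 6.2.** *The semigroup $\Sigma(B)$ is discrete. Only boundedly many distinct functionals $\lambda\phi_I$ with $\alpha_I\asymp\varepsilon$ map a point of $K$ into a given interval of length $\varepsilon$. The set $B$ satisfies the hypotheses of Lemma 2.2, with the maps $\beta_I$ in the role of $\psi$.*

*Proof.* The first assertion is Lemma 4.3, applied to the self-map with kernel $W$; condition (b) is automatic in rank one. The second follows by making the words returning.

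Each set $\lambda\phi_I(K)$ is similar, with ratio $\alpha_I$, to one of finitely many projections of $K$, and each of these has a copy in $B$. This gives the covering hypothesis. Returning words give the other hypothesis. ∎

Let $s>0$ be the dimension of $B$. A *class* is the set of all nonempty returning words with a given $\beta_I$. A class $\mathcal C$ is finite, and none of its words is a prefix of another. Its maps act on the vertical line over the fixed point of $\beta_I$ as a strongly separated system of similitudes. The attractor $F_{\mathcal C}\subset K$ has dimension $t_{\mathcal C}$, where $\sum_{I\in\mathcal C}\kappa_I^{t_{\mathcal C}}=1$. Put $t=\sup t_{\mathcal C}$.

**Lemma 6.3.** *We have $t<1$, and every vertical section of $K$ has upper box dimension at most $t$. There is a Markov probability measure $\nu$ on $K$, with transition probabilities bounded below, such that $\alpha_I^s\kappa_I^t\lesssim\nu(\phi_I(K))$.*

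*Proof.* Let $Q$ be a segment with endpoints in $K$, and let $\phi_J(K)$ be the smallest piece containing $K\cap Q$. Applying $\phi_J^{-1}$ shows that $Q\setminus K$ contains an interval of length at least $\delta|Q|/\operatorname{diam}K$. So line sections of $K$ are uniformly porous, and $t<1$.

Making words returning, we get for every functional $\xi$
$$\sum_{I:\ \lambda\phi_I=\xi}\kappa_I^t\lesssim1.\tag{6.1}$$
Cover a vertical section using the minimal words with $\kappa_I\le\varepsilon$. The numbers $\alpha_I$ occupy $O(\log(1/\varepsilon))$ dyadic scales. By Lemma 6.2 and (6.1), each scale contributes $\lesssim\varepsilon^{-t}$ pieces meeting the section. This proves the dimension bound.

Form a graph on $\mathcal W$ with an edge labelled $i$ from $W'$ to $A_i^{-1}W'$. Give this edge the weight $\alpha^s(|\det A_i|/\alpha)^t$, where $\alpha=\|\lambda'A_i\|$ and $\lambda'$ is a unit functional with kernel $W'$. The path $I$ starting at $W$ has weight $\alpha_I^s\kappa_I^t$. The graph is strongly connected. By the Perron–Frobenius theorem there are $\chi>0$ and a Markov measure $\nu$ with
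$$\nu(\phi_I(K))\asymp\chi^{-|I|}\alpha_I^s\kappa_I^t.$$
The minimal words with $\alpha_I\le\varepsilon$ give $\lesssim\varepsilon^{-s}$ distinct functionals, by Lemma 6.2. By (6.1), the sum of $\alpha_I^s\kappa_I^t$ over these words is bounded. Hence $\chi\le1$. ∎

When $t>0$, call a compact subset of a line *thick* if it carries a nonzero measure $\theta$ with $\theta(Q)\le|Q|^t$ for every interval $Q$.

**Lemma 6.4.** *If $F\subset\mathbb R$ is thick and $ab\ne0$, then $aB+bF$ has upper box dimension greater than $t$, and no translate of it lies in $B$.*

*Proof.* The second assertion follows from the discreteness of $\Sigma(B)$, since $F$ is infinite.

Take contractions $\beta,\beta'\in\Sigma(B)$ with different fixed points. The maps $(\beta\beta')^2$ and $(\beta'\beta)^2$ are distinct and have the same slope $\varrho>0$. So $B$ contains a copy of $\{\sum_j\epsilon_j\varrho^j:\epsilon_j\in\{0,1\}\}$. Hence the $m$-fold sum of $B$ contains an interval when $m\ge1/\varrho$.

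Plünnecke's inequality [TV, Chapter 6] states that finite sets of integers satisfy $|mS'|\le(|S+S'|/|S|)^m|S|$, where $mS'$ is the $m$-fold sum. Apply it to $bF$ and $aB$, rounded to $\varepsilon\mathbb Z$. With $N_\varepsilon$ denoting the covering number,
$$\varepsilon^{-1}\lesssim N_\varepsilon(aB+bF)^m\,N_\varepsilon(F)^{1-m}.$$
As $N_\varepsilon(F)\gtrsim\varepsilon^{-t}$, the dimension is at least $t+(1-t)/m>t$. ∎

A *pattern* is a set $\{\phi_u(z):u\in\mathcal D\}$, where $z\in K$ and $\mathcal D$ is a subset of a class with at least two elements. A pattern lies on a vertical line. Let $\mathcal F$ be the family of compact sets $F\subset[0,1]$ of diameter $1$ that are Hausdorff limits of copies of patterns. It is closed under Hausdorff limits, and under taking a compact subset with at least two points and rescaling it.

**Lemma 6.5.** *If $t>0$, then $\mathcal F$ contains a thick set.*

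*Proof.* Let $0<t'<t_{\mathcal C}$. The natural measure $\theta$ on $F_{\mathcal C}$ satisfies $\theta(Q)\lesssim|Q|^{t_{\mathcal C}}$. So some interval $Q$ maximizes $\theta(Q)/|Q|^{t'}$. Restrict $\theta$ to this interval, rescale the interval to $[0,1]$, and normalize. We get a probability measure $\theta'$ with $\theta'(Q')\le|Q'|^{t'}$ for all $Q'$. Its support is in $\mathcal F$, since concatenations of $m$ words from $\mathcal C$ belong to one class. Let $t'\to t$ and take limits. ∎

**Lemma 6.6.** *Let $h_n\to h$ with $\ker h=W$ and $q(h_n)\to1$. Suppose that each $h_n$ is injective on $W$. Then for every $F\in\mathcal F$ there are a point $z$ and nonzero vectors $v_1,v_2$ with*
$$z+Bv_1+Fv_2\subset K.$$
*Suppose further that the images of the $h_n$ are lines whose directions belong to a finite set permuted by the $A_i$. Then the displayed set can be chosen in a line with one of these directions.*

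*Proof.* Fix $\mathcal D$ and a word $I_0$. We prove the assertion for the rescaled pattern $\{\phi_u(y):u\in\mathcal D\}$, for some $y\in\phi_{I_0}(K)$. The lengths $|v_1|$ and $|v_2|$ will be bounded above and below independently of $\mathcal D$ and $I_0$. The general case then follows by taking limits.

By Lemma 2.1 there are $y_n\in\phi_{I_0}(K)$ such that $q(h_n\phi_{uI})\to1$ uniformly over $u\in\mathcal D$ and over the prefixes $I$ of the address of $y_n$ extending $I_0$. Since $K$ is closed, the points $h_n\phi_u(y_n)$, $u\in\mathcal D$, lie in $K$ for large $n$. They are distinct, and their mutual distances tend to $0$.

Let $\phi_J(K)$ be the smallest piece containing them, so that $|J|\to\infty$. Put $M_n=\phi_J^{-1}h_n$. The points $M_n\phi_u(y_n)$ form a subset of $K$ of diameter at least $\delta$. Hence the linear part of $M_n$ is bounded on $W$. On the other hand, $\operatorname{diam}M_n(K)\to\infty$.

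Fix $u_0\in\mathcal D$. Let $I$ be the shortest prefix of the address of $y_n$ with $\operatorname{diam}M_n\phi_{u_0I}(K)<\delta/2$. Then $|I|\to\infty$, and this diameter is at least $c_0\delta/2$.

The map $\phi_u-\phi_{u_0}$ takes values in $W$. So the linear part of $M_n\phi_{uI}-M_n\phi_{u_0I}$ tends to $0$. For large $n$, all the maps $M_n\phi_{uI}$ therefore send $K$ into $O$. By (4.1) and Lemma 2.1(b), they converge to self-maps $L+c_u$. The constants $c_u$ form a copy of the pattern at $y=\lim y_n$, with diameter between $\delta$ and $\operatorname{diam}K$.

We may assume that $A_{u_0I}^{-1}W\in\mathcal W$ does not depend on $n$. The linear part of $L$ vanishes on this line, because $M_n$ is bounded on $W$ and $|I|\to\infty$. So for a word $w$ of bounded length, $L\phi_w$ has kernel $W$. Thus $L\phi_w(K)$ is a copy of $B$ of diameter $\asymp1$, and the first assertion follows. Under the further assumption, each $M_n$ maps into a line with one of the given directions. ∎

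### 6.2. Proof of Theorem 6.1

Take $h\in\mathcal L$ whose kernel $W$ has finite orbit, and invertible maps $h_n\to h$ with $q(h_n)\to1$.

*Step 1: $t>0$.* Suppose $t=0$. By Lemma 6.3 the line containing $h(K)$ is not vertical. So $\mathcal H^s|_{h(K)}$ gives mass $\lesssim\alpha_I^s\lesssim\nu(\phi_I(K))$ to every piece. The line therefore has positive $\nu$-measure. Magnifying at a $\nu$-density point gives lines that fill $K$, which is impossible.

*Step 2: a product inside $K$.* By Lemmas 6.5 and 6.6, $K$ contains a set $T=z+Bv_1+Fv_2$ with $F\in\mathcal F$ thick. By Lemmas 6.3 and 6.4, exactly one of $v_1,v_2$ is vertical. We may assume that it is $v_2$.

Indeed, suppose it is $v_1$. Then $s\le t$, and $B$ contains a copy of $F$. So $s=t$, and this copy has positive $\mathcal H^s$-measure. By Lemma 2.2, $B$ is a limit of copies of subsets of $F$. Thus a copy of $B$ is a thick member of $\mathcal F$. Using it in place of $F$, we get a set $T$ whose two factors can be interchanged.

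*Step 3: a density point.* Let $\tau$ be the measure on $T$ given by the product of $\mathcal H^s|_B$ and the measure witnessing the thickness of $F$. By Fubini's theorem,
$$\tau(\phi_I(K))\lesssim\alpha_I^s\kappa_I^t\lesssim\nu(\phi_I(K)).$$
Hence $\tau\ll\nu$, and in particular $\nu(T)>0$. By martingale convergence, a $\tau$-typical address has returning prefixes $J_n$ with
$$\frac{\nu(T\cap\phi_{J_n}(K))}{\nu(\phi_{J_n}(K))}\to1,\qquad\tau(\phi_{J_n}(K))\gtrsim\alpha_{J_n}^s\kappa_{J_n}^t.\tag{6.2}$$
The sets $T_n=\phi_{J_n}^{-1}(T)$ fill $K$, and $T_n\cap O\subset K$ by (4.1). In orthonormal coordinates with $x=\lambda$ they have the form
$$T_n=\{(x,a_nx+y):x\in X_n,\ y\in Y_n\},$$
where $X_n$ is a magnified copy of $B$.

*Step 4: the slopes $a_n$ are bounded.* By (6.2) and Fubini's theorem, some vertical section $F_n$ of $T_n\cap K$ carries a measure $\theta_n$ of mass $\gtrsim1$ with $\theta_n(Q)\le|Q|^t$. Let $x_n\in X_n$ be its first coordinate.

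Suppose $|a_n|\to\infty$. By Lemma 6.2, $X_n$ contains a copy $B_n$ of $B$ of diameter $\asymp1/|a_n|$, within distance $\delta/(2|a_n|)$ of $x_n$. Then
$$F_n+(B_n-x_n)(1,a_n)\subset T_n\cap O\subset K.$$
In the limit, a vertical section of $K$ contains the sum of a thick set and a copy of $B$. This contradicts Lemmas 6.3 and 6.4.

So we may assume that $a_n\to a$, and that $X_n$ and $Y_n$ converge locally to closed sets $X'$ and $Y'$. In the coordinates $(x,y-ax)$ we obtain $K=(X'\times Y')\cap O$. The sets $X'$ and $Y'$ can be replaced by the projections of $K$. ∎

### 6.3. Proof of Theorem 4.1 for local products

We use the coordinates of Theorem 6.1. Thus $X=B$, and by compactness $Y$ is covered by finitely many vertical sections of $K$. So $Y$ has upper box dimension at most $t$.

Every nonempty open part of $X$ contains a copy of $B$. Every nonempty open part of $Y$ contains a thick set, namely the projection of $\phi_I(z+Fv_2)$ for a suitable returning word $I$. Since $K$ contains a product of two such parts, Lemma 6.4 gives:

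(∗) *No functional $ax+by+c$ with $ab\ne0$ maps $K$ into $X$ or into $Y$.*

Hence every self-map, and in particular every $\phi_i$, has at most one nonzero entry in each row of its matrix. So the horizontal axis also has finite orbit. It is the kernel of a self-map: project a small piece $\phi_I(K)$, with $A_I$ diagonal, onto a vertical line through it. Thus Section 6.1 applies to both axes. The exponent $t$ is positive for the horizontal axis too, by Lemma 6.3, since some horizontal section has dimension $s$.

Write $Z_1=X$ and $Z_2=Y$.

**Lemma 6.7.** *Let $f_n$ be nonconstant affine maps into lines parallel to the $k$-th axis, with $q(f_n)\to1$.*

(a) *For large $n$, $f_n$ depends on only one coordinate. If this is the $j$-th coordinate infinitely often, then $Z_k$ contains a copy of $Z_j$.*

(b) *Suppose that every $f_n$ depends only on the $j$-th coordinate, and that $Z_j$ contains a copy of $Z_k$. Then $f_n$ is a self-map for large $n$. If $f_n$ converges to a nonconstant map $f$, then the $k$-th coordinates of $f_n$ and $f$ eventually agree.*

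*Proof.* If some $A_i$ interchanges the axes, then $X$ and $Y$ contain copies of each other. Otherwise every $A_i$ preserves both axes. So we may pass to reductions if necessary, and assume that $f_n\to f$, a nonconstant self-map.

(a) By (∗), $f$ depends on one coordinate only. If infinitely many $f_n$ were injective on $\ker f$, then Lemma 6.6 would put the sum of a projection of $K$ and a corresponding thick set into $X$ or $Y$. This is excluded by Lemmas 6.3 and 6.4, applied to the axis $\ker f$. The map $f$ provides the required copy.

(b) Say $k=1$, and write $f_n=(\ell_n,y_n)$ and $f=(\ell,y)$. For large $n$ and $p\in K$, Theorem 6.1 gives
$$f_n(p)\in K\iff\ell_n(p)\in X\iff(\ell_n(p),y)\in K.$$
So we may assume that $y_n=y$. It suffices to show that $\ell_n=\ell$ eventually.

If not, Lemma 4.2 gives pairs of distinct, arbitrarily close self-maps, one of them reduced. The two maps depend on the same single coordinate and take values in the same line parallel to an axis. They define close affine maps $Z_{j'}\to Z_{k'}$, with slopes bounded away from $0$. By the hypothesis and the first paragraph, there is a fixed affine injection $Z_{k'}\to Z_{j'}$. Composing with it contradicts the discreteness of $\Sigma(Z_{j'})$. ∎

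*Proof of (A).* Let $h_n=(\ell_n^1,\ell_n^2)$ be invertible with $q(h_n)\to1$. We may assume $h_n\to h$. It suffices to treat $h_n\phi_u$ for each word $u$ of a fixed large length. So we may assume that $h(K)$ is very small.

Fix $(x_0,y_0)\in h(K)$. For large $n$, the maps $h_n$, $f_n^1=(\ell_n^1,y_0)$ and $f_n^2=(x_0,\ell_n^2)$ send $K$ into $O$. Hence, for $p\in K$, we have $h_n(p)\in K$ if and only if both $f_n^1(p)$ and $f_n^2(p)$ lie in $K$. In particular $q(f_n^k)\to1$.

By Lemma 6.7(a) and invertibility, $h_n$ is eventually diagonal or antidiagonal. If it is antidiagonal infinitely often, then $X$ and $Y$ contain copies of each other. In either case Lemma 6.7(b) applies to both $f_n^1$ and $f_n^2$, and gives both parts of (A).

*Proof of (B).* Let $h$ be an invertible self-map. By (∗), $h^2$ is diagonal. So $h^2(T)\subset h(K)$ is a product of the same kind as $T$. Step 3 of Section 6.2 gives $\nu(h(K))>0$, for the measure $\nu$ of Lemma 6.3.

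This measure is self-affine. If all $A_i$ are diagonal, its graph has one vertex. Otherwise $s=\dim Y=t$, and the weight of an edge labelled $i$ is $|\det A_i|^s$ at every vertex.

This completes the proof of Theorem 4.1. ∎

## 7. Concluding remarks

Non-stability cannot be added to Theorem 3.1. As observed in [EKM], it fails for $C\times[0,1]$, where $C$ is the middle-third Cantor set. Nor can "has interior" be strengthened to "is open" in our results, by the example in [X].

Theorem 6.1 has no literal analogue in higher dimensions. The set $\{(x,y,xy):x,y\in C\}$ is self-affine with the SSC, and its self-maps $(x,y,z)\mapsto(x,3^{-n}y,3^{-n}z)$ converge to a nonconstant singular map. Yet no open part of it is a product in linear coordinates, since each such part is Zariski dense in a hyperbolic paraboloid. A proof in all dimensions would have to allow for polynomial images of products. We know no counterexample to the following.

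**Question 7.1.** Does Theorem 4.1 hold for every self-affine set with the SSC in $\mathbb R^d$, $d\ge3$?

By Proposition 4.4, only systems for which $\mathcal L$ contains a singular map remain to be considered.

**Question 7.2.** Does the conclusion of Theorem 3.1 hold for self-affine sets with the strong open set condition?
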